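\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of the Boothby--Wang theorem for Besse manifolds]{A short proof of the Boothby--Wang theorem for Besse contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R18, 57R17, 53D35}
\keywords{Besse contact manifolds, Boothby--Wang theorem, symplectic orbifolds, periodic flows}

\begin{abstract}
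Kegel and Lange, extending work of Boyer and Galicki, identified the contact manifolds with only closed Reeb orbits as the prequantizations of symplectic orbifolds whose Euler class acts invertibly on orbifold cohomology in high degrees. Their proof rests on theorems of Wadsley, Hattori--Yoshida and Quillen, and on the equivariant de~Rham theorem. We give a short proof that invokes none of these and needs no compactness assumption. A dimension count yields the common period, parallel transport along the orbits of $\SU(m)$ yields the orbibundle, and a single Chern class shows that its total space is a manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,\alpha)$ be a contact manifold, that is, a connected manifold of dimension $2n+1$ with a $1$-form for which $\alpha\wedge(d\alpha)^n$ is a volume form. We do not assume that $M$ is compact. The equations $\alpha(R)=1$ and $\iota_Rd\alpha=0$ determine the Reeb vector field $R$, whose flow $\phi_t$ preserves $\alpha$. One calls $(M,\alpha)$ \emph{Besse} if every orbit of this flow closes up.

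When all orbits have the same minimal period, the theorem of Boothby and Wang~\cite{BW} exhibits $M$ as a circle bundle over a symplectic manifold; see also~\cite[Section~7.2]{Geiges} and~\cite{GG}. In general the space of orbits is an orbifold. This case was studied by Thomas~\cite{Thomas} and Weinstein~\cite{Weinstein}, and the orbifold correspondence was stated in Sasakian terms by Boyer and Galicki~\cite{BG}. Kegel and Lange~\cite{KL} gave an equivariant proof and determined which Euler classes occur. Their result has two halves. The terminology is recalled in Section~\ref{sub:definitions}.

\begin{thm}[cf.\ Thm.~1.1 in \cite{KL}]\label{thm:A}
Let $(M^{2n+1},\alpha)$ be a Besse contact manifold. Once $\alpha$ is multiplied by a suitable positive constant, its Reeb flow has period $2\pi$ and makes $M$ a principal $S^1$-orbibundle over an orbifold $\OO$, with connection form $\alpha$. The curvature $\omega$ of $\alpha$ is a symplectic form on $\OO$, the Euler class $e\in H^2_{\orb}(\OO;\Z)$ has real image $-[\omega/2\pi]$, and
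\begin{equation}\label{eq:cup}
e\cup\cdot\;\colon H^i_{\orb}(\OO;\Z)\longrightarrow H^{i+2}_{\orb}(\OO;\Z)
\end{equation}
is bijective for every $i\geq 2n+1$.
\end{thm}

\begin{thm}[cf.\ Thm.~1.2 in \cite{KL}]\label{thm:B}
Let $(\OO^{2n},\omega)$ be a symplectic orbifold, and let $e\in H^2_{\orb}(\OO;\Z)$ be any class with real image $-[\omega/2\pi]$ for which \eqref{eq:cup} is bijective for all large $i$. Then there is a principal $S^1$-orbibundle $X\to\OO$ with Euler class $e$ and a connection form $\alpha$ with curvature $\omega$ such that
\begin{itemize}
\item the total space $X$ is a manifold,
\item $\alpha$ is a contact form whose Reeb vector field generates the $S^1$-action,
\item $(X,\alpha)$ is Besse and almost regular (see Section~\ref{sub:almost}).
\end{itemize}
\end{thm}

The cohomological parts of both statements come from the following criterion.

\begin{thm}[cf.\ Thm.~1.3 in \cite{KL} and Thm.~7.7 in \cite{Quillen}]\label{thm:C}
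An orbifold is a manifold exactly when its integral orbifold cohomology vanishes in all large degrees. A principal $S^1$-orbibundle over $\OO$ with Euler class $e$ has a manifold as its total space exactly when \eqref{eq:cup} is bijective for all large $i$, and then \eqref{eq:cup} is bijective for all $i>\dim\OO$.
\end{thm}

The purpose of this note is to prove these theorems from textbook facts alone. There are three difficulties, and \cite{KL} settles each of them by quoting a substantial theorem. We replace each quotation by a direct argument.

\begin{itemize}
\item \emph{The common period.} In \cite{KL} the Reeb orbits are made geodesics following Sullivan~\cite{Sullivan}, and Wadsley's theorem~\cite{Wadsley} is applied; see also Epstein's account in~\cite[Appendix~A]{Besse}. We take two ideas from these sources: periods are constant in smooth families of orbits, and Baire's theorem should be applied to the set where they are unbounded. We then finish at once by noting that the boundary of a suitable region of periodicity has codimension at least two (Proposition~\ref{prop:period}).

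\item \emph{The orbibundle and its connection.} Here \cite{KL} uses the Hattori--Yoshida classification of equivariant circle bundles~\cite{HY} and the equivariant de~Rham theorem. Other proofs of the classification go through the Cartan model~\cite{Mundet} or simplicial sheaf cohomology~\cite[Prop.~A-1]{Brylinski}. We instead write $\OO$ as the quotient of a manifold $N$ by $\SU(m)$. This group is $2$-connected, so $H^2_{\orb}(\OO)=H^2(N)$, and the required bundle is the ordinary prequantization of $N$ (Proposition~\ref{prop:bundle}). Enlarging the group is a standard device in equivariant topology. That actions of compact simply connected groups lift to circle bundles goes back to Stewart~\cite{Stewart}, and the lift by means of a connection to Kostant~\cite{Kostant}; compare also~\cite[Section~3.2.2]{Lackman}.

\item \emph{The absence of singular points.} This is deduced in \cite{KL} from a theorem of Quillen~\cite{Quillen}. Amann, Lange and Radeschi~\cite[Prop.~3.3]{ALR} characterized manifolds among compact orientable orbifolds by the nilpotence of characteristic classes. Their argument, condensed in~\cite[Prop.~2.1]{LR}, uses a Leray--Serre spectral sequence and a lemma on its local coefficients. We only restrict one Chern class to a subgroup of prime order (Proposition~\ref{prop:free}). This is the method of Venkov~\cite{Venkov} and Swan~\cite{Swan} in group cohomology. A similar computation with Stiefel--Whitney classes excludes $2$-torsion from local groups in~\cite{LW} and~\cite[Section~4]{LR}.
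\end{itemize}

Beyond basic differential and algebraic topology, we use the slice and principal orbit theorems, the Gysin sequence, Chern classes, the cohomology ring of a cyclic group, and the two facts on circle bundles over manifolds stated in Section~\ref{sub:euler}. The application to Besse $3$-manifolds is derived in~\cite{KL} from Theorems~\ref{thm:A} and~\ref{thm:B}, and we do not repeat it.

\section{Periodic Reeb flows}\label{sec:flows}

In this section we show that the orbits of a Besse Reeb flow share a period, and we discuss almost regularity.

\subsection{Besse Reeb flows}\label{sub:besse}

Let $(M,\alpha)$ be Besse. Write $\tau(x)$ for the minimal period of $x$, and $F_t$ for the fixed point set of $\phi_t$. Since $R$ has no zeros, $\tau$ is locally bounded away from $0$. Hence, if $y_j\to x$ and $\tau(y_j)$ converges, the limit is a positive integer multiple of $\tau(x)$. In particular the sets $\{\tau\leq c\}$ are closed.

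Call $T>0$ a \emph{linear period} of $x$ if $\phi_T(x)=x$ and $d_x\phi_T=\id$. By continuity, $T$ is a linear period of every point in the closure of $\Int F_T$. The proof of (b) below is Bochner's averaging trick~\cite{Bochner}.

\begin{lem}\label{lem:local}
Let $x\in M$.
\begin{enumerate}
\item[(a)] If $\tau$ is bounded near $x$, then $x\in\Int F_T$ for some $T>0$.
\item[(b)] If $S$ and $T$ are linear periods of $x$, then $F_S$ and $F_T$ agree near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose an integer $k$ with $\tau\leq k\tau(x)$ near $x$, and put $T=k!\,\tau(x)$. Let $h$ be a smooth function with $d_xh(R)\neq0$. By the implicit function theorem, the solutions $(t,y)$ of $h(\phi_t(y))=h(y)$ near $(T,x)$ form the graph of a smooth function $t=\theta(y)$.

We claim that $\phi_{\theta(y)}(y)=y$ for all $y$ near $x$. Otherwise there are counterexamples $y_j\to x$, and we may assume that $\tau(y_j)\to l\tau(x)$ for an integer $1\leq l\leq k$. Then $(k!/l)\,\tau(y_j)$ is a period of $y_j$ and tends to $T$. So it equals $\theta(y_j)$ for large $j$, a contradiction.

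Pulling back $\alpha$ by the identity map $y\mapsto\phi_{\theta(y)}(y)$ now gives $\alpha=\alpha+d\theta$. Thus $\theta\equiv T$ near $x$.

(b) The numbers $S,T\in\tau(x)\Z$ have a common multiple, so it suffices to treat $T=kS$. Put $f=\phi_S$ and, in a chart centered at $x$, put $H=\id+f+\dots+f^{k-1}$. Then $H\circ f-H=f^k-\id$, and $H$ is injective near $x$ because $d_xH=k\cdot\id$. So $f$ and $f^k$ have the same fixed points near $x$.
\end{proof}

\begin{prop}\label{prop:period}
There is a $T>0$ with $\phi_T=\id$.
\end{prop}

\begin{proof}
Let $W=\bigcup_{T>0}\Int F_T$. By Lemma~\ref{lem:local}(b), each of the open sets $\Int F_T$ is closed in $W$. As $M$ is connected, it is enough to show that $W=M$.

Suppose that the closed set $B=M\setminus W$ is not empty. By Baire's theorem there are a number $c$ and an open coordinate ball $U$ meeting $B$ such that $\tau\leq c$ on $U\cap B$. The open set $V=U\cap\{\tau>c\}$ lies in $W$, and it is not empty by Lemma~\ref{lem:local}(a). Fix $T>0$ such that
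\[
A=V\cap\Int F_T
\]
is not empty. This set is open, and it is closed in $V$. We show that it is dense in $U$. Then $U\subset F_T$ and so $U\subset W$, which is a contradiction.

Let $y\in U\cap\partial A$. Then $y\notin V$, so $\tau(y)\leq c$. Moreover $T$ is a linear period of $y$. Write $T=k\tau(y)$ and $L=d_y\phi_{T/k}$, so that $L^k=\id$. If $L$ were the identity, Lemma~\ref{lem:local}(b) would give the points of $A$ near $y$ the period $\tau(y)\leq c$, whereas $\tau>c$ on $A$. Hence $L\neq\id$. Having finite order, $L$ is diagonalizable over $\mathbb{C}$, and $\det L=1$ because the flow preserves $\alpha\wedge(d\alpha)^n$. So at least two eigenvalues of $L$, counted with multiplicity, differ from $1$. This proves that
\[
U\cap\partial A\subset\bigcup_{k\geq1}Z_k,\qquad Z_k=\{y\in U\cap F_{T/k}\mid\rank(d_y\phi_{T/k}-\id)\geq2\}.
\]
Near each of its points, $Z_k$ lies in the common zero set of two components of $\phi_{T/k}-\id$ with independent differentials. Thus $U\cap\partial A$ is covered by countably many submanifolds of codimension two.

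Fix $a\in A$. Radial projection from $a$ maps these submanifolds, with $a$ removed, to a null set in the sphere of directions. So almost every ray from $a$ misses $U\cap\partial A$, and therefore stays in $A$ until it leaves the ball $U$. Hence $A$ is dense in $U$.
\end{proof}

\subsection{Almost regular Reeb flows}\label{sub:almost}

A Reeb flow is \emph{almost regular} if each point $x$ lies in a cubical flow box through which every orbit passes at most $k$ times, for some integer $k=k(x)$.

This holds whenever the flow is an action of $S^1=\R/2\pi\Z$. Indeed, let $\Gamma$ be the stabilizer of $x$, and let $k$ be its order. By the slice theorem, $x=[0,0]$ in an invariant neighborhood $S^1\times_\Gamma\R^{2n}$. Let $I$ be an open interval about $0$ of length less than $2\pi/k$, and let $D\subset\R^{2n}$ be an open cube about $0$. Then $I\times D$ embeds as a flow box, and the orbit of $[0,v]$ meets it only in segments $I\times\{\gamma v\}$ with $\gamma\in\Gamma$.

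\begin{rem}
The definition in \cite{KL} asks for one $k$ that serves all points. The argument above provides it whenever the stabilizers have bounded order, in particular on every closed manifold. Nothing more is true: for an effective action, the free orbits close to $x$ pass at least $|\Gamma|$ times through any flow box about $x$. Unbounded orders do occur in Theorem~\ref{thm:B}, for instance for the unit tangent bundle of a plane with cone points of orders $2,3,4,\dots$ and any area form. In such cases $k$ has to depend on the point.
\end{rem}

\section{Orbifolds}\label{sec:orbifolds}

We first fix the language, which is the equivariant one of~\cite{KL}; see also~\cite{Adem}. We then reduce the prequantization of orbifolds to that of manifolds.

\subsection{Orbibundles and orbifold cohomology}\label{sub:definitions}

An orbifold $\OO=N\q G$ is presented by a smooth action of a compact Lie group $G$ on a manifold $N$ with finite stabilizers. We take $N/G$ to be connected and the points with trivial stabilizer to be dense. The dimension of $\OO$ is $\dim N-\dim G$, and $\OO$ is a manifold if and only if the action is free. Its cohomology is that of the Borel construction $N_G=(N\times EG)/G$:
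\[
H^*_{\orb}(\OO)=H^*_G(N)=H^*(N_G).
\]

A differential form on $\OO$ is a \emph{basic} form on $N$, meaning an invariant form whose contraction with every generating vector field of the action is zero. A closed basic $2$-form $\omega$ is \emph{symplectic} if $\dim\OO=2n$ and $\omega^n$ has no zeros. The class $[\omega]\in H^2_{\orb}(\OO;\R)$ of a closed basic $2$-form is defined by replacing $EG$ with a highly connected free $G$-manifold $E$ and taking the de~Rham class of the form that $\omega$ induces on $(N\times E)/G$.

A \emph{principal $S^1$-orbibundle} over $\OO$ is a principal $S^1$-bundle $\pi\colon P\to N$ together with a lift of the $G$-action that commutes with $S^1$. Its \emph{total space} is $P\q G$, and its \emph{Euler class} is that of the circle bundle $P_G\to N_G$. A \emph{connection form} on it is a $G$-basic connection form $\alpha$ on $P$, and the \emph{curvature} is the basic form $\omega$ on $N$ with $d\alpha=\pi^*\omega$.

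Let $j\colon N\to N_G$ be the inclusion of a fibre of $N_G\to BG$. Directly from the definitions, $j^*$ sends the Euler class of an orbibundle to the ordinary Euler class of $P\to N$, and it sends $[\omega]$ to the ordinary de~Rham class of $\omega$ on $N$.

Finally, suppose that $G=G_1\times G_2$ and that $G_2$ acts freely. Then $N\q G$ and $(N/G_2)\q G_1$ present the same orbifold, and all of the above notions are identified by pullback along the principal bundle $N\to N/G_2$. Indeed, basic forms and equivariant bundles descend along it, and $N_G\to(N/G_2)_{G_1}$ is a bundle with contractible fibre $EG_2$. No other change of presentation will be used.

\subsection{Presentations by $\SU(m)$}\label{sub:SU}

\begin{lem}\label{lem:SU}
Every orbifold $\OO$ has a presentation $N\q K$ with $K=\SU(m)$. For such a presentation, $j^*\colon H^2_{\orb}(\OO)\to H^2(N)$ is bijective with integral and with real coefficients.
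\end{lem}

\begin{proof}
Let $\OO=N_0\q G$. If $\rho$ is a faithful unitary representation of $G$, then $\rho\oplus(\det\rho)^{-1}$ embeds $G$ in some $K=\SU(m)$. Let $K\times G$ act on $K\times N_0$ by $(k,g)(h,x)=(khg^{-1},gx)$. Each factor acts freely. Dividing by $K$ returns $N_0\q G$, and dividing by $G$ gives $N\q K$ with $N=K\times_GN_0$.

Since $K$ is $2$-connected, $BK$ is $3$-connected. The fibration $N\to N_K\to BK$ shows that the pair $(N_K,N)$ is $3$-connected as well. Thus $H^2(N_K,N)$ and $H^3(N_K,N)$ vanish.
\end{proof}

\subsection{Euler class and curvature}\label{sub:euler}

We use two classical facts about a manifold $N$, see~\cite{Kobayashi} or~\cite[Section~7.2]{Geiges}.
\begin{enumerate}
\item[(i)] Every class in $H^2(N;\Z)$ is the Euler class of a smooth principal $S^1$-bundle over $N$.
\item[(ii)] Every such bundle has a connection, and its real Euler class is $-[\omega/2\pi]$ for the curvature $\omega$ of any connection.
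\end{enumerate}

\begin{prop}\label{prop:bundle}
Let $\omega$ be a closed $2$-form on an orbifold $\OO$, and let $e\in H^2_{\orb}(\OO;\Z)$. There is a principal $S^1$-orbibundle over $\OO$ with Euler class $e$ and a connection form of curvature $\omega$ if and only if $e$ has real image $-[\omega/2\pi]$.
\end{prop}

\begin{proof}
Present $\OO$ as $N\q K$ with $K=\SU(m)$. If the orbibundle exists, then by (ii) the real image of $e$ and the class $-[\omega/2\pi]$ agree after applying $j^*$. By Lemma~\ref{lem:SU} they are equal.

Conversely, suppose that they are equal. By (i) there is an ordinary circle bundle $\pi\colon P\to N$ with Euler class $j^*e$. By (ii) it has a connection $\alpha_0$, whose curvature is of the form $\omega-d\beta$. So the connection $\alpha=\alpha_0+\pi^*\beta$ has curvature $\omega$.

We lift the action of $K$. Given $g\in K$ and $p\in P$ over $x\in N$, choose a path $g_t$ from $1$ to $g$, and let $gp$ be the parallel transport of $p$ along $g_tx$. Since $\omega$ is basic, the pullback of $(P,\alpha)$ under the orbit map $K\to N$, $g\mapsto gx$, is flat. Since $K$ is simply connected, it follows that $gp$ does not depend on the path. Locally the path can be chosen to vary smoothly with $g$, so $gp$ is smooth in $(g,p)$. Following first $h_t$ and then $g_th$ shows that $(gh)p=g(hp)$. This action commutes with $S^1$ because parallel transport does.

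Each generating vector field $\xi$ of the lifted action is horizontal, so $\iota_\xi\alpha=0$. Also $\iota_\xi d\alpha=\iota_\xi\pi^*\omega=0$. By Cartan's formula and the connectedness of $K$, the form $\alpha$ is $K$-basic. We have thus obtained an orbibundle with a connection form of curvature $\omega$. Its Euler class has the same image as $e$ under $j^*$, so it equals $e$ by Lemma~\ref{lem:SU}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

From now on cohomology has integral coefficients.

\begin{prop}\label{prop:free}
Let a compact Lie group $G$ act smoothly on a manifold $Q$. If the action is free, then $H^i_G(Q)=0$ for $i>\dim Q-\dim G$. If it is not free, then $H^i_G(Q)\neq0$ for infinitely many $i$.
\end{prop}

\begin{proof}
If the action is free, then $Q_G$ is a bundle with contractible fibre over the manifold $Q/G$. This gives the first claim.

Otherwise some subgroup $C\subset G$ of prime order $p$ fixes a point $x\in Q$. Recall that $H^*(BC)=\Z[u]/(pu)$, where $u$ is the first Chern class of a nontrivial character $\chi$ of $C$. Let $V$ be a faithful unitary representation of $G$. Its restriction to $C$ is the sum of a trivial representation and characters $\chi^{a_1},\dots,\chi^{a_r}$, where $r\geq1$ and no $a_i$ is divisible by $p$. The map
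\[
s\colon BC=EG/C\longrightarrow Q_G,\qquad [z]\longmapsto[x,z],
\]
pulls back the vector bundle $(Q\times V)_G\to Q_G$ to the bundle associated with $V|_C$. So the $r$-th Chern class $c\in H^{2r}_G(Q)$ of the former satisfies
\[
s^*c=a_1\cdots a_r\,u^r.
\]
No power of the right-hand side is zero. Hence no power of $c$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:free} applied to a presentation. For the second, let $P\to N$ be an orbibundle over $\OO=N\q G$. The Gysin sequence of $P_G\to N_G$ reads
\[
\cdots\to H^{i+1}_G(P)\to H^i_{\orb}(\OO)\xrightarrow{\,e\cup\cdot\,}H^{i+2}_{\orb}(\OO)\to H^{i+2}_G(P)\to H^{i+1}_{\orb}(\OO)\xrightarrow{\,e\cup\cdot\,}\cdots.
\]
If $G$ acts freely on $P$, then $H^*_G(P)$ vanishes above degree $\dim\OO+1$, so \eqref{eq:cup} is bijective for $i>\dim\OO$. If \eqref{eq:cup} is bijective for all large $i$, then $H^*_G(P)$ vanishes in all large degrees, so $G$ acts freely on $P$ by Proposition~\ref{prop:free}.
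\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:period} the Reeb flow has a least common period $T>0$. After multiplying $\alpha$ by $2\pi/T$, the flow is an effective action of $G=S^1$. The stabilizers are finite because $R$ has no zeros, and they are trivial on a dense set by the principal orbit theorem. Put $\OO=M\q G$. The form $\omega=d\alpha$ is closed and basic, and $\omega^n$ has no zeros. So $\omega$ is a symplectic form on $\OO$.

In the language of Section~\ref{sub:definitions}, the orbibundle $M\to\OO$ is the product bundle $P=M\times S^1\to M$ with the $G$-action $g(x,t)=(\phi_g(x),t-g)$. Indeed, this action is free, and the map $(x,t)\mapsto\phi_t(x)$ identifies $P/G$ with $M$ and the principal action with the Reeb flow. The same map pulls back $\alpha$ to $\alpha+dt$, which is therefore a $G$-basic connection form with curvature $\omega$. The assertions about $e$ now follow from Proposition~\ref{prop:bundle} and Theorem~\ref{thm:C}.
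\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:bundle} provides an orbibundle $\pi\colon P\to N$ over $\OO=N\q K$ with Euler class $e$ and a connection form $\alpha$ of curvature $\omega$. By Theorem~\ref{thm:C} the group $K$ acts freely on $P$, so $X=P/K$ is a manifold of dimension $2n+1$. The $K$-basic form $\alpha$ descends to $X$, and so does the $S^1$-action with its generator $R$. On $P$ we have
\[
\alpha(R)=1,\qquad\iota_Rd\alpha=0,\qquad\iota_R\big(\alpha\wedge(d\alpha)^n\big)=\pi^*\omega^n.
\]
The last form has no zeros. Hence $\alpha$ is a contact form on $X$ with Reeb vector field $R$. Its Reeb flow is an $S^1$-action, so it is Besse, and it is almost regular by Section~\ref{sub:almost}.
\end{proof}

\begin{rem}
Theorem~1.3 of \cite{KL} adds that $\OO$ can be presented by a circle action if and only if \eqref{eq:cup} is bijective in large degrees for some $e\in H^2_{\orb}(\OO)$. This was not needed above, but it also follows. By Theorem~\ref{thm:C}, Proposition~\ref{prop:bundle} and Lemma~\ref{lem:SU}, it suffices to represent each class in $H^2(N;\R)$ by a basic form, where $\OO=N\q K$ and $K=\SU(m)$.

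Take an invariant representative $\sigma$. Generating vector fields satisfy $\iota_{[\xi,\eta]}\sigma=d(\iota_\xi\iota_\eta\sigma)$, and $\mathfrak{k}=[\mathfrak{k},\mathfrak{k}]$. So there is a map $\mu\colon N\to\mathfrak{k}^*$ with $\iota_\xi\sigma=d\langle\mu,\xi\rangle$ for all $\xi\in\mathfrak{k}$, and averaging makes it equivariant. Let $\vartheta$ be the $\mathfrak{k}$-valued $1$-form given by orthogonal projection to the orbits in an invariant metric. Then $\langle\mu,\vartheta\rangle$ is invariant, and Cartan's formula shows that $\sigma+d\langle\mu,\vartheta\rangle$ is basic.
\end{rem}

\end{document}
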